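\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Insert}{{\sf Insert}}
\newcommand{\Delete}{{\sf Delete}}
\newcommand{\Yes}{{\sf Yes}}
\newcommand{\No}{{\sf No}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{How to Approximate a Multiset \\ Without Wasting a Single Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A counting filter maintains a multiset under insertions and deletions, and estimates the multiplicity of any key without ever underestimating it. The standard solution hashes the keys into $m$ counters. This one table is the fingerprint filter, the counting Bloom filter with a single hash function, and a row of the Count-Min sketch. When it holds $n$ elements it is in one of $\binom{n+m-1}{n}$ states.

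We ask whether the same accuracy can be had in less space. For membership queries this was recently settled, up to $o(n)$ bits, for false positive rates tending to zero. For frequency estimation the known bounds lose constant factors. We prove the following:
\begin{itemize}
\item Over an unbounded universe the table is \emph{exactly} optimal, for all $n$ and all $m\ge2$. Every counting filter that matches its expected overestimate at all loads has at least $\binom{n+m-1}{n}$ states. So does every membership filter for multisets that matches its false positive rate at all loads. The bound has no lower-order term, covers constant false positive rates, and allows arbitrary running time and history dependence.

\item We determine the cost of not knowing the size in advance. If the expected error must stay below $\sum_{k\le n}1/M(k)$ while the size $n$ grows and shrinks, then under mild conditions on $M$ the optimal space is $\Theta(\log\binom{n+M(n)}{n})$ bits. For error $n^{\alpha}$ we find the leading constant to within $4.1\%$: not knowing the size multiplies the space by a factor between $1/\alpha$ and $1.041/\alpha$.
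\end{itemize}
\end{abstract}

\section{Introduction}

A filter saves space by answering queries about a collection of keys approximately, and only erring on the safe side. For a fixed set of $n$ keys the saving is well understood: a false positive rate of $\epsilon$ costs $n\log(1/\epsilon)$ bits, up to lower-order terms \cite{CFG78,DP08}. Once keys may also be deleted, nearly all solutions rest on one idea. A random hash function assigns each key to one of $m$ counters, an insertion increments that counter, a deletion decrements it, and a query reads it. We call this the \emph{counter table}.

For $m\gg n$ the table is the fingerprint filter \cite{CFG78,PPR05}. For $m=\Theta(n)$ it is a counting Bloom filter \cite{FCAB00,CM03} with one hash function. For $m\ll n$ it is a row of the Count-Min sketch \cite{CM05}. It accepts repeated keys, and it gives two guarantees, neither of which refers to a bound on the size:
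\begin{itemize}
\item {\bf Counting:} No multiplicity is ever underestimated. When $k$ elements are stored, counted with multiplicity, the expected overestimate for any key is at most $k/m$.
\item {\bf Membership:} There are no false negatives. When $d$ distinct keys are stored, the false positive rate is at most $1-(1-1/m)^d$.
\end{itemize}
At size $n$ the counters form a nonnegative vector with sum $n$, so the table has $\binom{n+m-1}{n}$ states.

\paragraph{Is the counter table optimal?} Kuszmaul, Liang and Zhou \cite{KLZ25} proved that it is, up to $o(n)$ bits, when the false positive rate tends to zero. Their argument neglects collisions between keys. At a constant rate, which Pagh, Segev and Wieder \cite{PSW13} single out as the typical case in practice, collisions account for a linear number of bits, and the published lower bounds \cite{LP10,KW24,CSY26} do not match any construction. For $m\ll n$ every counter is shared by many keys, and the lower bounds we know of lose constant factors.

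\paragraph{Multisets of unknown sizes.} A table with a fixed number of counters becomes less accurate as it fills. Pagh, Segev and Wieder \cite{PSW13} showed that keeping the false positive rate fixed, without knowing the final size, costs $\Theta(\log\log n)$ extra bits per key. Fixed error and linearly growing error are the two ends of a range of possible requirements, and one would like to know the optimal space throughout that range.

\subsection{Our Contributions}

Our main result is that neither guarantee of the counter table can be met with even one state fewer.

\begin{theorem}[Exact lower bound -- informal]\label{thm:intro-exact}
Let $n\ge1$ and $m\ge2$ be integers, and let the universe be infinite. A data structure for multisets that supports insertions and deletions, and meets either of the two guarantees above at all sizes up to $n$, has at least $\binom{n+m-1}{n}$ states at size $n$.
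\end{theorem}

The data structure may use unlimited time and free randomness, and its state may depend arbitrarily on the history. A finite universe of size at least $2nm$ weakens the bound by less than one bit. If $n$ distinct keys give the false positive rate $\epsilon$, and $\lambda=\ln\frac1{1-\epsilon}$, the optimum is asymptotically
\[ \log(1+1/\lambda)+\lambda^{-1}\log(1+\lambda) \]
bits per element. This is $4.76$ for $\epsilon=1/10$, against $3.32$ for a static filter, and it approaches $\log(1/\epsilon)+\log e$ as $\epsilon\to0$.

For counting queries we also treat a weaker guarantee, which allows the error of a full table at every load.

\begin{theorem}[Known size -- informal]\label{thm:intro-known}
Consider counting filters of capacity $n$ with expected error at most $n/m$. Those that can be merged, and in particular all linear sketches, still need $\binom{n+m-1}{n}$ states. Arbitrary ones need $(1-o(1))\log\binom{n+m-1}{n}$ bits when $m\to\infty$ and $n/m$ tends to $0$ or to $\infty$.
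\end{theorem}

Finally, we let the size be unknown and the permitted error be a concave function of it. The space is then governed by the \emph{slope} of that function.

\begin{theorem}[Unknown size -- informal]\label{thm:intro-unknown}
Let $M$ be nondecreasing with $M(2n)=O(M(n))$, and let $a(n)=\sum_{k\le n}1/M(k)$ be unbounded. The optimal space for expected error $a(n)$ at every size $n$ is $\Theta(\log\binom{n+M(n)}{n})$ bits. For error $n^\alpha$ with $0<\alpha<1$, it lies between $(1-o(1))n^{1-\alpha}\log n$ and $(1.041+o(1))n^{1-\alpha}\log n$ bits.
\end{theorem}

The upper bounds here hold for all $n$ and the lower bounds for infinitely many $n$. The following table gives examples, with $c>1$. For polylogarithmic error, not knowing the size costs a factor of $\log n$.

\begin{center}
\begin{tabular}{lll}
Expected error & Bits, size known & Bits, size unknown\\ \hline
constant & $\Theta(n)$ & $\Theta(n\log\log n)$\\
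$\log^c n$ & $\Theta(n\log\log n/\log^{c}n)$ & $\Theta(n\log\log n/\log^{c-1}n)$\\
$n^\alpha$ & $\sim\alpha\, n^{1-\alpha}\log n$ & $1$ to $1.041$ times $n^{1-\alpha}\log n$\\
$n/m$, $m$ fixed & $\sim(m-1)\log n$ & exactly $\log\binom{n+m-1}{n}$
\end{tabular}
\end{center}

\paragraph{What is not proved.} Theorem~\ref{thm:intro-exact} assumes more than \cite{KLZ25} in two respects: keys may repeat, and the guarantee is required at every load. The first assumption cannot be dropped, since for distinct keys the table is \emph{not} optimal at constant error (Proposition~\ref{prop:sets}). We do not determine the optimal space for sets of distinct keys at a constant false positive rate. Our constructions are optimized for space only.

\subsection{Related Work}

\paragraph{Lower bounds for dynamic filters.} Lovett and Porat \cite{LP10} separated on-line from static filters at constant error. Kuszmaul and Walzer \cite{KW24} showed that deletions cost $\Omega(n)$ bits at every error rate, and Chen, Shen and Yu \cite{CSY26} gave an explicit separation for each fixed rate. The work closest to ours is \cite{KLZ25}, which proves a bound of $n\log(1/\epsilon)+n\log e-o(n)$ bits for $\epsilon=o(1)$. We borrow from it the idea of a decoder that deletes each key once it has been identified.

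\paragraph{Multisets and streams.} Counting filters with constant-time operations were given by Bercea and Even \cite{BE20}. Blelloch et al.\ \cite{BHKLZ26} store the counter table in constant time per operation and in space close to its entropy. For distinct keys this entropy is below our bound, because the counters are then nearly Poisson. Agarwala and Even \cite{AE24} study filters that must ignore a repeated insertion, whereas for us it adds a copy. Turnstile lower bounds for sparse recovery and heavy hitters \cite{DIPW10,JST11} peel off keys whose frequencies grow geometrically. Our hard distribution can be seen as a lossless version of that device.

\paragraph{Dynamic space usage.} The bound of \cite{PSW13} needs only insertions, so the first row of the table above is not new. Liu, Yin and Yu \cite{LYY20} matched its leading constant for $\epsilon=o(1)$. Eslami, Bercea, Pagh and Dayan \cite{EBPD26} introduced Count-Min sketches that expand and contract with the stream, together with a lower bound that their construction meets approximately. Our first construction is in the same spirit, and we claim no novelty for it.

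\subsection{Overview of Our Contributions}

\paragraph{The lower bound: From counting to guessing.} An exact bound needs a random input on which all $\binom{n+m-1}{n}$ states of the table are equally likely. The input may not depend on the hash function, so it cannot aim keys at particular counters. Independent keys fail, since they spread too evenly. Repetitions fix this. After the $k$th insertion we draw a fresh key with probability $m/(m+k)$, and otherwise repeat the previous key. The lengths of the resulting runs follow the Ewens sampling formula \cite{Ewe72}, generated by the Feller coupling \cite{ABT92}.

Given only the final state of an arbitrary counting filter, a decoder tries to guess the input. It guesses the last run uniformly among all pairs (key, length) that the estimates allow, deletes it, and repeats. The number of allowed pairs is the sum of all estimates, which is exactly the quantity that the error guarantee controls. The decoder's probability of success then cancels against the probability of the input, factor by factor, and leaves the binomial coefficient.

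\paragraph{Membership queries.} A membership filter gives no estimates, but the decoder can delete a key repeatedly until the answer becomes \No. It now guesses the runs from first to last, in continuous time. We choose its rates so that its probability of success depends only on whether certain queries are answered \Yes\ or \No. The two resulting sums cancel exactly.

\paragraph{Unknown sizes.} The counting argument can be started from any history. It shows that a filter with few states has a continuation that increases its error in proportion to the number of added elements. Later insertions cannot remove this error, so the increases add up. The matching constructions keep one table per range of sizes, over nested partitions of the hash range. The sharper one rounds all tables but the last, and uses partitions that stay nearly balanced as they are refined.

\subsection{Paper Organization}

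Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:count} and~\ref{sec:member} prove the two halves of Theorem~\ref{thm:intro-exact}. Section~\ref{sec:curves} proves Theorem~\ref{thm:intro-known} and the lower bounds of Theorem~\ref{thm:intro-unknown}. Sections~\ref{sec:c1} and~\ref{sec:c2} give the constructions, and Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $\log$ for the binary logarithm. For an integer $n\ge1$ and a real $m>0$ let
\[ B(n,m)=\binom{n+m-1}{n}=\prod_{i=1}^n\Bigl(1+\frac{m-1}{i}\Bigr). \]
As a function of $m$ it increases continuously from $0$ to $\infty$. By the product form, for $m>1$, multiplying $n$ or $m-1$ by a constant changes $\log B(n,m)$ by at most a constant factor. We also use the standard estimates
\begin{equation}\label{eq:asym}
\log B(n,m)\sim\begin{cases} m\log(n/m)&\text{if } m\to\infty\text{ and } n/m\to\infty,\\ n\log(m/n)&\text{if } m/n\to\infty.\end{cases}
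\end{equation}

\paragraph{Histories.} Keys come from a universe $U$ of size $u\ge2$. A \emph{history} is a finite sequence of operations $\Insert(x)$ and $\Delete(x)$ in which each deletion removes a copy that is present. It produces a multiset $f:U\to\mathbb{N}$, and its \emph{size} is $\sum_x f(x)$. If a data structure has \emph{capacity} $n$, we consider only histories whose size never exceeds $n$.

\paragraph{Computational model.} A data structure has free access to a random string $r$ and to the current size. Updates and queries are arbitrary functions of $r$, the size, the state and the key, and queries do not change the state. For each $r$ there are at most $N(k)$ states at size $k$, so the space is $\log N(k)$ bits. Deleting an absent key leads to an arbitrary state of the next smaller size.

A \emph{counting filter} returns an estimate $\hat f(y)\ge f(y)$, for every $r$, history and key $y$. Its \emph{error} after a history is $\sup_y\Ex_r[\hat f(y)-f(y)]$. A \emph{membership filter} answers \Yes\ whenever $f(y)>0$, and without loss of generality answers \No\ at size $0$. Histories never depend on $r$.

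\paragraph{Finite and infinite universes.} We prove the lower bounds for finite $u$, in terms of the number $\hat m$ defined by
\[ 1/\hat m=1/m+1/u. \]
Comparing factors gives $B(n,\hat m)\ge(1+m/u)^{-n}B(n,m)$, which exceeds $B(n,m)/2$ when $u\ge2nm$. If $U$ is infinite, we restrict it to $u$ keys and let $u\to\infty$. The bounds then hold with $\hat m=m$.

\paragraph{Guessing.} All our lower bounds use the following standard inequality.

\begin{lemma}\label{lem:guess}
Let $\omega$ have a positive density $P$ with respect to some measure, and let $s(\omega)$ take at most $N$ values. For each value $s$, let $Q_s$ be a nonnegative function with integral at most $1$. Then $\Ex\ln\bigl(Q_{s(\omega)}(\omega)/P(\omega)\bigr)\le\ln N$.
\end{lemma}

\begin{proof}
We have $\Ex[Q_{s(\omega)}(\omega)/P(\omega)]\le\sum_s\int Q_s\le N$. Apply Jensen's inequality.
\end{proof}

\section{The Lower Bound: From Approximate Counting to Guessing}\label{sec:count}

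\begin{theorem}\label{thm:count}
Let $m>0$. If a counting filter of capacity at least $n$ has error at most $k/m$ after every history of size $k\le n$, then $N(n)\ge B(n,\hat m)$.
\end{theorem}

We prove a more general inequality, Lemma~\ref{lem:main}, which is used again in Section~\ref{sec:curves}.

\subsection{The Hard Distribution}

A \emph{run} $(x,j)$ consists of $j\ge1$ copies of the key $x$. Let $\Omega_n$ be the set of sequences of runs $\omega=((x_1,j_1),\dots,(x_d,j_d))$ of total length $n$. The keys need not be distinct. Write $k_i=j_1+\dots+j_i$, and for $m>0$ define
\begin{equation}\label{eq:P}
P_{n,m}(\omega)=\frac1{B(n,m)}\prod_{i=1}^d\frac{m}{u\,k_i}.
\end{equation}
The run lengths are determined by the set $\{k_1,\dots,k_{d-1}\}$, which is an arbitrary subset of $\{1,\dots,n-1\}$. Hence the products in \eqref{eq:P} sum to $\frac mn\prod_{k<n}(1+\frac mk)=B(n,m)$, and $P_{n,m}$ is a probability distribution. Under it, each $k<n$ ends a run independently with probability $m/(m+k)$. Given the run lengths, the keys are independent and uniform.

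\subsection{Ceilings}

As in \cite{PSW13}, we replace the answers of the filter by the best answers that its state permits. Fix $r$. For a state $s$ at a given size, the \emph{ceiling} $W_s(y)$ is the largest multiplicity of $y$ produced by any history of that size that leads to $s$. It is $0$ if there is no such history. For a history $h$, let $W_h$ be the ceiling of the state to which $h$ leads, and put
\[ A(h)=\Ex_r\Bigl[\frac1u\sum_{y\in U}W_h(y)\Bigr]. \]
The filter never underestimates, so $W_h\le\hat f$. Thus, if $h$ has size $k$ and error $e$, then
\begin{equation}\label{eq:Aerr}
A(h)\le e+k/u.
\end{equation}
The empty history has $A(h)=0$.

\begin{lemma}\label{lem:mono}
Let $g$ be a history producing the multiset $f_g$, and let $h'$ be $h$ followed by $g$. If $h'$ respects the capacity, then $W_{h'}\ge W_h+f_g$ pointwise, for every $r$.
\end{lemma}

\begin{proof}
Given $y$, take a history that has the same size and state as $h$ and produces $W_h(y)$ copies of $y$. We may append $g$ to it, since $g$ deletes only copies that it has inserted itself. The result has the same size and state as $h'$, and produces $W_h(y)+f_g(y)$ copies of $y$.
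\end{proof}

\subsection{A Decoder for Counting Filters}

For a history $h$ and $\omega\in\Omega_n$, let $h_{\omega,i}$ be the history that performs $h$, inserts the runs $1,\dots,d$ of $\omega$, and then deletes the runs $d,d-1,\dots,i+1$.

\begin{lemma}\label{lem:main}
Let $h$ have size $b$, let the capacity be at least $b+n$, and let $m>0$. Then
\[ \ln N(b+n)\ \ge\ \ln B(n,m)+\Ex_{\omega\leftarrow P_{n,m}}\Biggl[\sum_{i=1}^d\Bigl(1-\frac{m}{k_i}\bigl(A(h_{\omega,i})-A(h)\bigr)\Bigr)\Biggr]. \]
\end{lemma}

\begin{proof}
Fix $r$. The decoder knows $r$ and $h$, and is given a state at size $b+n$. While its current state $s$ has size $b+k$ with $k\ge1$, it chooses a pair $(y,j)$ uniformly among those satisfying
\[ 1\le j\le W_s(y)-W_h(y), \]
and applies $\Delete(y)$ $j$ times. It aborts if there is no such pair or if $j>k$. On reaching size $b$ it outputs the chosen pairs in reverse order. For a starting state $s$, let $Q_s(\omega)$ be the probability that it outputs $\omega$.

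Let $s(\omega)$ be the state after $h$ and the insertion of $\omega$, and start the decoder from it. If it has correctly chosen the runs $d,\dots,i+1$, its current state is that of $h_{\omega,i}$. By Lemma~\ref{lem:mono}, the difference $W_{h_{\omega,i}}-W_h$ is nonnegative everywhere and is at least $j_i$ at $x_i$. So $(x_i,j_i)$ is one of exactly
\[ T_i=\sum_{y\in U}\bigl(W_{h_{\omega,i}}(y)-W_h(y)\bigr) \]
available pairs. Therefore $Q_{s(\omega)}(\omega)=\prod_i1/T_i$. By \eqref{eq:P} and the inequality $\ln z\ge1-1/z$,
\[ \ln\frac{Q_{s(\omega)}(\omega)}{P_{n,m}(\omega)}=\ln B(n,m)+\sum_{i=1}^d\ln\frac{u\,k_i}{m\,T_i}\ \ge\ \ln B(n,m)+\sum_{i=1}^d\Bigl(1-\frac{m\,T_i}{u\,k_i}\Bigr). \]
Apply Lemma~\ref{lem:guess} and average over $r$. For each fixed $\omega$ we have $\Ex_r[T_i/u]=A(h_{\omega,i})-A(h)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
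Apply Lemma~\ref{lem:main} with the empty history and with $\hat m$ in place of $m$. The history $h_{\omega,i}$ has size $k_i$, so \eqref{eq:Aerr} gives $A(h_{\omega,i})\le k_i/\hat m$. Every term of the sum is therefore nonnegative.
\end{proof}

\section{The Lower Bound for Membership Queries}\label{sec:member}

\begin{theorem}\label{thm:member}
Let $m\ge2$, and consider a membership filter of capacity $n$. Suppose that after every history that leaves $d$ distinct keys, each absent key is answered \No\ with probability at least $(1-1/m)^d$. Then $N(n)\ge B(n,\hat m)$.
\end{theorem}

\begin{proof}
Since $m,u\ge2$, the number $q=1-1/\hat m$ satisfies $0\le q\le(1-1/m)(1-1/u)$.

\medskip\noindent\emph{The input.} We attach times $0<t_1<\dots<t_d<1$ to the runs of $\omega\in\Omega_n$, with joint density
\[ P(\omega,t)=\frac1{B(n,\hat m)}\prod_{i=1}^d\frac{\hat m}{u}\,t_i^{\,j_i-1}. \]
Integrating over $t_1,t_2,\dots,t_d$ in turn replaces $\prod_i t_i^{j_i-1}$ by $\prod_i1/k_i$. So the marginal of $\omega$ is $P_{n,\hat m}$, and $P$ is a probability density. Given the lengths and the times, the keys are independent and uniform. Let $s_0$ be the state after inserting $\omega$, and let $s_i$ be the state after subsequently deleting the runs $1,\dots,i$.

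\medskip\noindent\emph{The decoder.} Fix $r$. For a state $s$ at size $k$, let $\rho(s)$ be the fraction of $U$ that is answered \Yes. Let $V_s(y)\le k$ be the least number of applications of $\Delete(y)$ to $s$ after which $y$ is answered \No. In particular, $V_s(y)\ge1$ exactly when $s$ answers \Yes\ on $y$.

The decoder runs a jump process over the times $t\in(0,1)$. In state $s$, each pair $(y,j)$ with $1\le j\le V_s(y)$ fires at rate
\[ \frac{\hat m}{u}\,t^{j-1}\quad\text{if }j<V_s(y),\qquad\qquad \frac{\hat m}{u}\cdot\frac{t^{j-1}}{1-t}\quad\text{if }j=V_s(y). \]
When a pair fires, the decoder records it together with the time, and applies $\Delete(y)$ $j$ times. It outputs its record if the size reaches $0$. The density $Q_s$ of its output, from a starting state $s$, has integral at most $1$.

For every $v\ge1$,
\[ \sum_{j=1}^{v-1}t^{j-1}+\frac{t^{v-1}}{1-t}=\frac1{1-t}. \]
Hence the total firing rate in state $s$ is $\hat m\rho(s)/(1-t)$.

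\medskip\noindent\emph{The likelihood ratio.} In state $s_{i-1}$ at least $j_i$ copies of $x_i$ are present. There are no false negatives, so $V_{s_{i-1}}(x_i)\ge j_i$. Equality holds exactly when $s_i$ answers \No\ on $x_i$. Let $Z_i$ be the indicator of this event, and put $\tau_0=0$ and $\tau_i=-\ln(1-t_i)$.

The density of a trajectory is the product of the rates of its firings, times the exponential of minus the integrated total rate. The $i$th firing of the correct trajectory has rate $\frac{\hat m}{u}t_i^{j_i-1}e^{Z_i\tau_i}$. Therefore
\begin{equation}\label{eq:ratio}
\ln\frac{Q_{s_0}(\omega,t)}{P(\omega,t)}=\ln B(n,\hat m)+\sum_{i=1}^dZ_i\tau_i-\sum_{i=1}^d\hat m\,\rho(s_{i-1})\,(\tau_i-\tau_{i-1}).
\end{equation}
All terms are integrable, because $P$ is bounded and $\ln(1-t)$ is integrable on $(0,1)$.

\medskip\noindent\emph{The cancellation.} Condition on the lengths and the times, and average over the keys and $r$. The key $x_i$ differs from all of $x_{i+1},\dots,x_d$ with probability $(1-1/u)^{d-i}$. In that case it is absent from the multiset of $s_i$, which has at most $d-i$ distinct keys. The guarantee gives $\Ex Z_i\ge q^{d-i}$.

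The same argument, applied to an independent uniform key, gives $\Ex\rho(s_{i-1})\le1-q^{d-i+1}$. Since $\hat m=1/(1-q)$, we have $\hat m(1-q^{d-i+1})=\sum_{l=i}^dq^{d-l}$. So the last sum in \eqref{eq:ratio} has conditional expectation at most
\[ \sum_{i=1}^d(\tau_i-\tau_{i-1})\sum_{l=i}^dq^{d-l}=\sum_{l=1}^dq^{d-l}\tau_l\le\sum_{l=1}^d\tau_l\,\Ex Z_l. \]
The expectation of \eqref{eq:ratio} is thus at least $\ln B(n,\hat m)$. By Lemma~\ref{lem:guess}, applied for each $r$, it is at most $\ln N(n)$.
\end{proof}

Theorems~\ref{thm:count} and~\ref{thm:member} together give Theorem~\ref{thm:intro-exact}. Repeated keys are essential to the second of them.

\begin{proposition}\label{prop:sets}
For every $\lambda>0$ there is $c>0$ such that the following holds for all large $m$ and $n=\lfloor\lambda m\rfloor$. Some membership filter meets the guarantee of Theorem~\ref{thm:member} on all histories that leave no repeated key, and has $N(n)\le2^{-cn}B(n,m)$.
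\end{proposition}

\begin{proof}
Put $z=\lambda/(1+\lambda)$ and $\gamma=2\cdot4^{\lambda}\lambda^{K-1}/K!$, where $K\ge2$ is so large that $\gamma\le1$ and $\gamma\ln(1+\lambda)<z^K/2$. Let $m'$ be the least even integer with $m'\ge(1+\gamma)m$. Hash the keys to $m'$ counters, arranged in pairs. For each pair, store only its sum and its first counter modulo $K$. If the sum is below $K$, both counters are known and queries are answered as usual. Otherwise the answer is \Yes.

With $d\le n$ distinct keys, this adds at most $\binom dK m^{-K}\le\frac dm\lambda^{K-1}/K!$ to the false positive rate of a table with $m'$ counters. The extra counters make up for it, since
\[ (1-1/m')^d-(1-1/m)^d\ge d\,4^{-\lambda}\Bigl(\frac1m-\frac1{m'}\Bigr)\ge\frac dm\cdot\frac{4^{-\lambda}\gamma}{2}. \]
A pair with sum $i$ has $\min(i+1,K)$ states, and $\sum_i\min(i+1,K)z^i=(1-z^K)/(1-z)^2$. Hence
\[ N(n)\le z^{-n}(1-z)^{-m'}(1-z^K)^{m'/2}. \]
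By Stirling's formula $z^{-n}(1-z)^{-m}=e^{o(m)}B(n,m)$, and the remaining factors contribute at most $\exp\bigl(m\gamma\ln(1+\lambda)-mz^K/2+O(1)\bigr)$.
\end{proof}

\section{Lower Bounds for Known and Unknown Sizes}\label{sec:curves}

We return to counting filters. The next lemma says that a filter with few states can be forced to gain error, whatever its past.

\begin{lemma}\label{lem:step}
Let $h$ have size $b$, let the capacity be at least $b+j$, and suppose that $N(b+j)\le B(j,m)$. Then $h$ has an extension $h'$ of size $b+k$, for some $1\le k\le j$, with $A(h')\ge A(h)+k/m$.
\end{lemma}

\begin{proof}
Otherwise every term of the sum in Lemma~\ref{lem:main}, applied with $n=j$, is positive. This gives $N(b+j)>B(j,m)$.
\end{proof}

\subsection{Known Sizes}

A filter is \emph{mergeable} if two states built with the same $r$, whose sizes add up to at most the capacity, can be combined into a state for the sum of their multisets. Histories may then contain merges, and the guarantees and the ceilings refer to all such histories. Lemmas~\ref{lem:mono} and~\ref{lem:main} hold with the same proofs. Every linear sketch is mergeable.

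\begin{theorem}\label{thm:known}
Consider a counting filter of capacity $n$ with error at most $n/m$ after every history.
\begin{enumerate}
\item If it is mergeable, then $N(n)\ge B(n,\hat m)$.
\item In any case, $\max_{k\le n}N(k)\ge B\bigl(\lceil\theta n\rceil,(1-\theta)\hat m\bigr)$ for every $0<\theta<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Aerr}, every history has $A(h)\le n/\hat m$.

(1) Let $A_k$ be the supremum of $A(h)$ over histories of size $k$. The ceiling of a merged state is at least the sum of the two ceilings, since we may merge two histories that attain them. Hence $A_k+A_{K-k}\le A_K$ for $1\le k<K\le n$.

Put $S_K=\sum_{k\le K}A_k/k$. We show by induction that $S_K\le A_K$, which is an equality for $K=1$. For $K\ge2$, exchanging the order of summation gives $\sum_{k<K}S_k=KS_{K-1}-\sum_{k<K}A_k$, and so
\[ KS_{K-1}\le2\sum_{k<K}A_k=\sum_{k<K}(A_k+A_{K-k})\le(K-1)A_K. \]
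Thus $S_{K-1}/(K-1)\le A_K/K$. This implies $S_K\le A_K$, and also that the averages $S_K/K$ are nondecreasing. Hence $S_K/K\le A_n/n\le1/\hat m$ for all $K\le n$.

It follows that the numbers $\beta_k=1-\hat mA_k/k$ have nonnegative partial sums, and that $\beta_n\ge0$. In Lemma~\ref{lem:main}, with the empty history and parameter $\hat m$, the expectation is at least
\[ \sum_{k<n}\frac{\hat m}{\hat m+k}\,\beta_k+\beta_n\ \ge\ \sum_{k\le n}\frac{\hat m}{\hat m+k}\,\beta_k\ \ge\ 0. \]
The last step is summation by parts, the weights being positive and decreasing.

(2) Let $j=\lceil\theta n\rceil$, and define $m'$ by $B(j,m')=\max_{k\le n}N(k)$. Starting from the empty history, apply Lemma~\ref{lem:step} as long as the size is at most $n-j$. We obtain a history of size $b\ge n-j+1\ge(1-\theta)n$ with $b/m'\le A(h)\le n/\hat m$. Hence $m'\ge(1-\theta)\hat m$.
\end{proof}

Theorem~\ref{thm:intro-known} follows from \eqref{eq:asym}, by letting $\theta$ tend to $0$ when $n/m\to\infty$ and to $1$ when $n/m\to0$.

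\subsection{Unknown Sizes}

From now on the universe is infinite and there is no capacity. Let $e(n)$ be the supremum of the error over histories of size $n$.

\begin{theorem}\label{thm:unknown}
Let $\eta>0$, and let $M$ be a positive nondecreasing function. Suppose that a counting filter satisfies $N(b+\lceil\eta b\rceil)\le B(\lceil\eta b\rceil,M(b))$ for all $b\ge b_0\ge1$. Then for every $n>b_0$ there is $n'$ with $n\le n'\le n+\lceil\eta n\rceil$ and
\[ e(n')\ge\sum_{k=b_0}^{n-1}\frac1{M(k)}. \]
\end{theorem}

\begin{proof}
Restrict the universe to $u$ keys, and start from any history of size $b_0$. While the size $b$ is below $n$, apply Lemma~\ref{lem:step} with $j=\lceil\eta b\rceil$ and $m=M(b)$. A step from size $b$ to size $b+k$ increases $A$ by at least $k/M(b)\ge\sum_{i=b}^{b+k-1}1/M(i)$. We end at a size $n'$ in the stated range, and by \eqref{eq:Aerr} the error there is at least the stated sum minus $n'/u$. There are finitely many possible values of $n'$, so we may let $u\to\infty$.
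\end{proof}

\begin{corollary}\label{cor:unknown}
\begin{enumerate}
\item Let $M\ge1$ be nondecreasing, and let $a(n)=\sum_{k\le n}1/M(k)$ be unbounded. If $e(n)\le a(n)$ for all $n$, then $N(2n)>B(n,M(n)/3)$ for infinitely many $n$.
\item Let $0<\alpha<1$ and $c<1$. If $e(n)\le n^\alpha$ for all $n$, then $\log N(n)>c\,n^{1-\alpha}\log n$ for infinitely many $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise Theorem~\ref{thm:unknown} applies with $\eta=1$ and the function $M/3$. It gives $a(2n)\ge3a(n)-O(1)$. But $a(2n)\le2a(n)$ since $M$ is nondecreasing, and $a$ is unbounded.

(2) Suppose otherwise. Choose $\eta>0$ and $c'>0$ with $c(1+\eta)<c'<1/(1+\eta)$, and let $M(b)=c'b^{1-\alpha}/\alpha$. By \eqref{eq:asym}, $\log B(\lceil\eta b\rceil,M(b))\sim c'b^{1-\alpha}\log b$, so the hypothesis of Theorem~\ref{thm:unknown} holds for some $b_0$. The theorem gives $e(n')\ge(1/c'-o(1))n^\alpha$ for some $n'\le(1+\eta)n+1$. For large $n$ this exceeds $(n')^\alpha$.
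\end{proof}

If $M\ge6$ and $M(2n)=O(M(n))$, the first part says that $\log N(n)=\Omega(\log B(n,M(n)))$ for infinitely many $n$. For bounded error, Theorem~\ref{thm:unknown} with $M(k)=k\log(k+1)$ gives $\Omega(n\log\log n)$ bits, since $\sum_k1/M(k)$ diverges.

\section{Construction 1 (Warm-Up): Nested Counter Tables}\label{sec:c1}

Each key is hashed to a uniform point of $[0,1)$, pairwise independently. We fix thresholds $0=k_0<k_1<\cdots$ and partitions $\cP_0,\cP_1,\dots$ of $[0,1)$ into intervals, each refining the previous one. Let $m_i$ be the number of intervals of $\cP_i$. Let $p_i$ be the sum of their squared lengths, which is the probability that two given keys share an interval. \emph{Level} $i$ consists of the sizes $k$ with $k_i<k\le k_{i+1}$.

At a size in level $\ell$ we store tables $C_0,\dots,C_\ell$, where $C_i$ has one signed counter for each interval of $\cP_i$. The operations are as follows.
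\begin{itemize}
\item {\bf Insertion.} If the size is $k_{\ell+1}$, first \emph{open} a new top table filled with zeros. Then increment the key's counter in the top table.
\item {\bf Deletion.} Decrement the key's counter in the top table $C_\ell$. If the size is now $k_\ell$ and $\ell\ge1$, \emph{fold} that table: add each of its counters to the counter of the enclosing interval in $C_{\ell-1}$, and discard $C_\ell$.
\item {\bf Query.} Return the sum of the key's counters in all tables.
\end{itemize}

Let $f_0=0$ and $f_{\ell+1}=f$, and for $1\le i\le\ell$ let $f_i$ be the multiset at the last moment when the size was $k_i$. These multisets depend only on the history. Each operation preserves the invariant that $C_i$ holds the sums of $f_{i+1}-f_i$ over the intervals of $\cP_i$.

\begin{lemma}\label{lem:nested}
The structure never underestimates. Its error at size $n$ is at most $\sum_{k\le n}p_{\ell(k)}$, where $\ell(k)$ is the level of $k$.
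\end{lemma}

\begin{proof}
Let $I_i$ be the set of keys that share an interval of $\cP_i$ with the query $y$. Then $I_0\supseteq\dots\supseteq I_\ell\ni y$. Writing $f(I)=\sum_{x\in I}f(x)$, the answer is
\[ \sum_{i=0}^{\ell}\bigl(f_{i+1}(I_i)-f_i(I_i)\bigr)=f(I_\ell)+\sum_{i=1}^{\ell}f_i(I_{i-1}\setminus I_i)\ \ge\ f(y). \]
Each key $x\ne y$ lies in $I_i$ with probability $p_i$. So the expected overestimate is at most $np_\ell+\sum_{i=1}^\ell k_i(p_{i-1}-p_i)$, which equals the stated sum.
\end{proof}

\begin{theorem}\label{thm:c1}
For every nondecreasing function $M:\mathbb{N}\to\{1,2,\dots\}$ there is a counting filter with $e(n)\le\sum_{k\le n}1/M(k)$ and $\log N(n)\le2\log B(3n,4M(2n))$ for all $n$.
\end{theorem}

\begin{proof}
For $k\ge1$, let $k^+$ be the least power of two that is at least $k$, and let $\mu(k)$ be the least power of two that is at least $M(k^+)$. Take as levels the maximal ranges on which $\mu$ is constant; the last one may be unbounded. Let $\cP_i$ consist of $m_i$ equal intervals, where $m_i$ is the value of $\mu$ on level $i$. Then $p_{\ell(k)}\le1/M(k)$, and Lemma~\ref{lem:nested} bounds the error.

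The thresholds $k_1,k_2,\dots$ are distinct powers of two, and so are the $m_i$. At size $n$ we therefore have $k_1+\dots+k_\ell\le2n$ and $m_0+\dots+m_\ell\le4M(2n)$. By the invariant, the concatenation of the tables is a difference of two nonnegative integer vectors. Each has length at most $4M(2n)$, and a sum that is determined by $n$ and is at most $3n$.
\end{proof}

For $M\ge2$ with $M(2n)=O(M(n))$ the space is $O(\log B(n,M(n)))$. With Corollary~\ref{cor:unknown}, this proves the first statement of Theorem~\ref{thm:intro-unknown}. Taking $M(k)=\Theta(k\log^2(k+1))$ gives constant error in $O(n\log\log n)$ bits.

\section{Construction 2: A Nearly Optimal Leading Constant}\label{sec:c2}

Construction 1 loses a constant factor in two places. It stores the lower tables to full precision, and it doubles the number of counters all at once. We remove the first loss and reduce the second to
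\[ \kappa=\frac1{2\ln^22}<1.0407. \]

\begin{theorem}\label{thm:c2}
For every $0<\alpha<1$ and $\eta>0$ there is a counting filter with $e(n)\le n^\alpha$ for all $n$, and $\log N(n)\le\bigl((1+\eta)^2\kappa+o(1)\bigr)\,n^{1-\alpha}\log n$.
\end{theorem}

\paragraph{Balanced nested partitions.} We use the subdivision of de Bruijn and Erd\H{o}s \cite{dBE49}. Its $m$th partition has $m$ intervals, of lengths $\log(1+1/j)$ for $m\le j<2m$. The next partition is obtained by splitting the interval with $j=m$ into those with $j=2m$ and $j=2m+1$. Since $\ln^2(1+1/j)\le1/(j(j+1))$, the squared lengths sum to at most
\[ \frac1{\ln^22}\sum_{j=m}^{2m-1}\frac1{j(j+1)}=\frac\kappa m. \]
Set $k_1=1$ and $k_{i+1}=k_i+\lceil\eta k_i\rceil$ for $i\ge1$. Let $\cP_i$ be the partition in this sequence with
\[ m_i=\bigl\lceil(1+\eta)\,\kappa\,k_{i+1}^{1-\alpha}/\alpha\bigr\rceil \]
intervals.

\paragraph{Rounding the lower tables.} Let $R_i=\max(1,\lfloor\theta k_{i+1}^\alpha\rfloor)$, where the constant $\theta>0$ is chosen below. We make two changes to Construction 1.
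\begin{itemize}
\item When $C_{i+1}$ is opened, each counter of $C_i$ is rounded down to a multiple of $R_i$. The remainder, which lies between $0$ and $R_i-1$, is moved to the counter of the leftmost subinterval in $C_{i+1}$.
\item A query at level $\ell$ adds $\sum_{i<\ell}(R_i-1)$ to its answer.
\end{itemize}
Folding returns each remainder to the counter it came from. At all times, therefore, the tables differ from those of Construction 1 only by one moved remainder for each counter below the top table.

\begin{proof}[Proof of Theorem~\ref{thm:c2}]
Consider a query $y$ at a size $n$ in level $\ell$. For each $i<\ell$, the remainder taken from $y$'s counter in $C_i$ either moves to $y$'s counter in $C_{i+1}$ or is missing from $y$'s sum. No other remainder taken from $C_i$ affects this sum. So the answer is at least that of Construction 1, and exceeds it by at most
\[ \sum_{i<\ell}(R_i-1)\le\theta\sum_{i=1}^{\ell}k_i^\alpha\le\frac{\theta\,n^\alpha}{1-(1+\eta)^{-\alpha}}. \]
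Choose $\theta$ so that the right-hand side equals $\eta n^\alpha/(1+\eta)$. We have $p_{\ell(k)}\le\alpha k^{\alpha-1}/(1+\eta)$, so by Lemma~\ref{lem:nested} the error of Construction 1 is at most $n^\alpha/(1+\eta)$. The total error is at most $n^\alpha$.

We now count states, with constants depending on $\alpha$ and $\eta$. There are at most $2^m\binom{L+m}{m}$ integer vectors of length $m$ whose absolute values sum to at most $L$. The absolute values in $C_i$ sum to $O(k_{i+1})$: the multisets contribute at most $k_i+k_{i+1}$, and the remainders moved in and out contribute $O(m_iR_i)=O(k_{i+1})$.

For $i<\ell$, all entries of $C_i$ are multiples of $R_i$, and $k_{i+1}/R_i=O(m_i)$. So $C_i$ has $2^{O(m_i)}$ possible values, and the lower tables together take $O(n^{1-\alpha})$ bits. The top table takes
\[ m_\ell\log(n/m_\ell)+O(m_\ell)=(\alpha+o(1))\,m_\ell\log n \]
bits. Since $k_{\ell+1}\le(1+\eta)n+1$, we have $\alpha m_\ell\le((1+\eta)^2\kappa+o(1))\,n^{1-\alpha}$.
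\end{proof}

For small $\eta$ the leading constant is below $1.041$. With Corollary~\ref{cor:unknown}, this completes the proof of Theorem~\ref{thm:intro-unknown}.

\section{Directions for Future Research}\label{sec:future}

The main remaining question is the optimal space for sets of distinct keys at a constant false positive rate. By Proposition~\ref{prop:sets}, the answer for worst-case space is smaller than the size of the counter table. For expected space, the entropy-coded table of \cite{BHKLZ26} is the natural candidate when the rate is not too large.

Three further questions concern counting. Does the first part of Theorem~\ref{thm:known} hold without mergeability, at least up to $o(n)$ bits, when $m=\Theta(n)$? Is $1/(2\ln^22)$ the true constant for error $n^\alpha$? And what is the exact space when the guarantee bounds the probability of a large overestimate, as for a Count-Min sketch with several rows?

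\end{document}
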